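# Quantum Noise as a Wetting Field: The Exponent 1/4 in Noisy Monitored Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how bulk noise cuts off the volume law in a weakly monitored random Clifford circuit on qubits. When the measurement rate $p$ and the dephasing rate $q\le p$ are small at fixed ratio, we prove that the half-chain mutual information obeys an area law. Its steady-state mean lies between two absolute constants times $(p/q)^{1/4}$. In this regime the result excludes both the logarithmic law first reported for the model and the $q^{-1/3}$ law that has since replaced it. The logarithm survives as an exact formula for an annealed average. The proof maps the circuit to the kernel of a random binary matrix and needs neither replicas nor a large local dimension.

---

A chain of qubits driven by random local gates becomes highly entangled, and it remains so if a small fraction of the qubits is measured at every step. The volume law gives way to an area law only above a critical measurement rate [1]. Below that rate the entropy is understood as the free energy of a domain wall that wanders through the measurements like a directed polymer. Its free energy and displacement have the Kardar–Parisi–Zhang (KPZ) exponents $1/3$ and $2/3$ [2]. Noise alters this picture because it breaks the replica symmetry behind the domain wall [3].

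Dias et al. [4] identified bulk dephasing at rate $q$ with a symmetry-breaking field. Their simulations showed an area law for the mutual information, with a value growing as $\log(1/q)$. Related area laws were found for unmonitored circuits [5]. Liu et al. [6,7] then argued that KPZ fluctuations give $q^{-1/3}$ instead, and a recent review presents this law as universal [8]. Both proposals rest on simulations and replica arguments.

In this paper we treat the qubit circuit of Ref. [4] rigorously at low measurement rate. We prove the area law and show that its exponent is $1/4$. We first state the result, then describe a random matrix model for the circuit, and finally relate the exponent to the domain wall. Complete proofs are in the Supplementary Material.

*Circuit and Observables* — Each of $T$ time steps applies a brickwork bilayer of independent uniform two-qubit Clifford gates. Every qubit is then dephased in the $Z$ basis with probability $q$ and measured in that basis with probability $p$. We call either operation an *event*. The initial state is maximally mixed.

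For each realization of gates, events and outcomes we compute $I_{AB}=S_A+S_B-S_{AB}$ in bits, where $A$ and $B$ are the halves of an open chain. The length of the chain is sent to infinity first, and $\mathbb E$ denotes the average over realizations.

*Scaling in the Dilute Regime* — Our main result is the following.

**Theorem.** There are random integers $K_\lambda$ and absolute constants $c,C>0$ with these properties.

1. Let $p\to0$, $q/p\to\lambda\in(0,\infty)$ and $T\sqrt p\to\infty$, with no upper restriction on $T$. Then $I_{AB}\to K_\lambda$ in distribution and in all moments.
2. For $0<\lambda\le1$, $\;c\lambda^{-1/4}\le \mathbb E K_\lambda\le C\lambda^{-1/4}$.
3. For $\lambda>0$, $\;\mathbb E\,2^{-K_\lambda}=\lambda/(1+\lambda)$.

By compactness, for every $\lambda_0\in(0,1)$ there is $p_0>0$ such that

$$
\tfrac c2\,(p/q)^{1/4}\le \mathbb E I_{AB}\le 2C\,(p/q)^{1/4} \tag{1}
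$$

whenever $p\le p_0$, $\lambda_0p\le q\le p$ and $T\ge1/p$. This is an area law at nonzero rates and arbitrarily large depth. The window can be made as wide as we like without changing the constants. No expression $a(p)+b(p)\log(1/q)$ or $a(p)+b(p)q^{-1/3}$ can therefore describe it.

A logarithm does appear if the average is taken first. In the limit of part 1,

$$
-\log_2\mathbb E\,2^{-I_{AB}}\longrightarrow\log_2(1+1/\lambda). \tag{2}
$$

*Mapping to a Random Matrix Model* — Consider an event at site $x$ and depth $s$, meaning $s$ steps before the end. The remaining gates spread its operator $Z$ over $[x-vs,x+vs]$, where $v=6/5$ is the butterfly velocity. In units of $\sqrt{v/p}$ this is an interval $[u,w]$. As $p\to0$, measurement and noise intervals become independent Poisson processes on $u<w$, with intensities $\frac12du\,dw$ and $\frac\lambda2du\,dw$.

Write $i\prec j$ if interval $i$ strictly contains interval $j$. Let $\Omega_{ji}$ be independent fair bits for $i\prec j$, and zero otherwise. This bit records whether the two operators anticommute. The stabilizers correspond to finitely supported binary vectors $\phi$, indexed by the measurements, such that

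$$
\sum_i\Omega_{ji}\phi_i=0 \pmod 2\quad\text{for every event } j. \tag{3}
$$

A measurement thus supplies a column and a row, whereas noise supplies only a row.

Let $V[a,b]$ be the space of solutions supported on intervals inside $[a,b]$, and set

$$
K(a,b)=\dim V[-a,b]-\dim V[-a,0]-\dim V[0,b].
$$

No interval lies on both sides of $0$. Hence $K(a,b)$ is the dimension of the restriction of $V[-a,b]$ to the intervals containing $0$. It increases with $a$ and $b$, and $K_\lambda$ is its limit. The function $f(\ell)=\mathbb E\dim V[0,\ell]$ is superadditive, so the stabilizer density $\rho=\lim f(\ell)/\ell$ exists.

Without noise, the dimension of the kernel is the height of a solvable growth model. Comparison with that model gives $\rho\le2$ and three inequalities, with absolute constants $C$ and $c_0\in(0,1)$:

$$
2-\rho\le \frac Cy+\frac{\lambda y}2\qquad(y\ge1), \tag{4}
$$

$$
\mathbb EK_\lambda\le\frac C\eta+\frac{2\eta\,(2-\rho)}\lambda\qquad(0<\eta\le1), \tag{5}
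$$

$$
\mathbb EK_\lambda\ge c_0\sqrt r-\frac{r^2}\ell-(2-\rho)\ell\qquad(1\le r<\ell). \tag{6}
$$

Part 2 of the theorem follows. Taking $y=\lambda^{-1/2}$ gives $2-\rho\le C\sqrt\lambda$, and $\eta=\lambda^{1/4}$ then gives the upper bound. For the lower bound take $\ell=2r^{3/2}/c_0$ and $r=c_1\lambda^{-1/2}$ with $c_1$ a small constant. If this $r$ is less than $1$, use $\mathbb EK_\lambda\ge1$, which follows from part 3 and Jensen's inequality.

Inserting the lower bound into Eq. (5), with $\eta$ a large multiple of $\lambda^{1/4}$, also gives $2-\rho\ge c\sqrt\lambda$ for small $\lambda$. The stabilizer density of the limiting model therefore has a square-root singularity in the noise rate.

*Comparison with the Domain Wall Picture* — The exponent has a simple heuristic explanation, which the proof does not use. Ref. [6] takes the span of the wall to be $1/q$, the spacing of noise events near the final time. However, a wall of span $\ell$ sinks to depth $\ell^{2/3}$ and pays for all the noise above it. The cost $q\ell^{5/3}$ matches the KPZ scale $\ell^{1/3}$ already at $\ell\sim q^{-3/4}$. The depth is then $q^{-1/2}$, and pulling the wall up to the entanglement cut costs $q^{-1/4}$.

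This is the balance that governs complete wetting with random bonds [9]. The exponents $3/4$ and $1/2$ were proved for area-constrained last passage percolation in Ref. [10], and $q^{-1/2}$ is also the information protection time found in Ref. [7]. For qubits there is no minimal cut to optimize, so we work with inequalities between ranks.

*Discussion and Conclusion* — We have proved an area law for the dilute noisy monitored Clifford chain and found its dependence on the noise up to constants. The symmetry-breaking field of Ref. [4] produces the exponent of a wetting layer in a random medium.

The threshold $p_0$ in Eq. (1) depends on $\lambda_0$, so the limit $q\to0$ at fixed $p$ is not covered. Neither are Haar gates or the reset channel simulated in Ref. [6]. The wetting argument suggests the same exponent in those cases, throughout the volume-law phase, but this remains a conjecture.

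---

# Supplementary Material

Section S.I gives estimates for the matrix model without bulk noise. Section S.II proves Eqs. (4)–(6) and part 3 of the theorem, and Sec. S.III proves part 1. Constants $c,C$ may change from line to line.

## S.I. The Matrix Model without Bulk Noise

### A. Kernels and growth

Regard an interval as a point $(u,w)$. For any finite set $F$ of points in the plane with distinct coordinates, write $i\prec j$ if $u_i<u_j$ and $w_i>w_j$. Define $\Omega$ as before, and let $\nu(F)$ be the dimension of the kernel of this square matrix.

Adding a minimal point adds a column and a zero row. Adding a maximal point adds a row and a zero column. Either raises $\nu$ by $0$ or $1$. Consequently,

$$
\nu(F')\le\nu(F) \tag{S.1}
$$

whenever $F'\subset F$ is convex, meaning that it contains every point of $F$ lying between two of its points in the order $\prec$.

Set $h(u,w)=\nu\big(F\cap(-\infty,u]\times(-\infty,w]\big)$.

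**Lemma 1.** The steps of $h$ lie on lines generated as follows. Each point emits a U line toward increasing $u$ and a D line toward increasing $w$. Two lines that meet either cross or annihilate, independently and with probability $1/2$ each.

This is the $t$-PNG growth model [11] at $t=1/2$. Related links between nilpotent matrices and growth rules appear in Ref. [12].

*Proof.* Visit the vertices $(u_j,w_i)$ in lexicographic order. Let $\Omega_0$ be the matrix of the points strictly below and to the left of the vertex.

If $i=j$, the new point is unrelated to those of $\Omega_0$, so $h$ rises by one and two lines start. If $i\ne j$ and $i\not\prec j$, one of the two points lies outside the quadrant. Its line is absent, and any other line passes through.

If $i\prec j$, then $j$ adds a row $\mathsf r$ and $i$ adds a column $\mathsf c$. A D line arrives exactly when $\mathsf r$ is in the row space of $\Omega_0$. A U line arrives exactly when $\mathsf c$ is in its column space. The rank of

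$$
\begin{pmatrix}\Omega_0&\mathsf c\\ \mathsf r&\Omega_{ji}\end{pmatrix}
$$

exceeds that of $\Omega_0$ by two if no line arrives, and by one if a single line arrives. In these cases no line is created or lost. If both arrive, one value of $\Omega_{ji}$ leaves the rank unchanged, and the lines cross. The other value raises the rank by one, and they annihilate. This bit enters no earlier vertex. ∎

Any prescribed lines entering through the left or bottom edge of a region can be produced by mutually unrelated points placed just outside that edge. We call these points *sources*.

### B. Stationary states

We use the matrix product method [13]; part (a) below is known [14]. On the basis $m=0,1,\dots$ define

$$
\langle m|U=\langle m+1|,\qquad \langle m|D=(1-2^{-m})\langle m-1| .
$$

These operators satisfy

$$
UD=\tfrac12DU+\tfrac12,\qquad\langle0|D=0,\qquad U|0\rangle=0. \tag{S.2}
$$

Let $Z(y)=\langle0|e^{y(U+D)}|0\rangle$, and let $\psi$ solve $(U+D)\psi=2\psi$ with $\psi(0)=1$. The differences $d_m=\psi(m+1)-\psi(m)$ obey $d_0=1$ and $d_m=d_{m-1}+2^{-m}\psi(m-1)$. Thus $d_{m-1}\le d_m\le(1+m2^{-m})d_{m-1}$, and $1\le d_m\le e^2$.

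Let $m(r)$ be the Markov chain started at $0$ with up and down rates

$$
\frac{\psi(m+1)}{\psi(m)},\qquad (1-2^{-m})\frac{\psi(m-1)}{\psi(m)} .
$$

The rates sum to $2$, so the jump times form a Poisson process. The drift is $2d_m/\psi(m)\in[0,C/(m+1)]$. The generator $\mathcal L$ therefore satisfies $\mathcal Lm^2\le C$ and $\mathcal Lm^4\le C(1+m^2)$. Doob's inequality gives

$$
\mathbb E\sup_{r\le R}m(r)^4\le CR^2\qquad(R\ge1). \tag{S.3}
$$

**Lemma 2.** Place Poisson points of intensity $1/2$ in each of the following regions.

(a) In the square $[0,\ell]^2$, with independent unit-rate Poisson sources on the left and bottom edges, $\mathbb Eh(\ell,\ell)=2\ell$.

(b) In the triangle $a<u<w<b$, let the sources on $u=a$ be the up jumps of $m$. Then the U lines crossing any segment $u=x$ are distributed as the up jumps of $m$. The D lines crossing $w=b$ are distributed as its down jumps. All positions are measured from the diagonal $u=w$.

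(c) In the strip $u>0$, $0<w-u<y$, there are random sources on $u=0$, with finite mean number, for which $\mathbb Eh(\ell,\ell)=\ell Z'(y)/Z(y)$.

*Proof.* Use a grid of mesh $\delta$ in which a cell with no incoming line emits a pair with probability $\delta^2/2$. On a bounded region this process can be coupled to the continuous one with failure probability $O(\delta)$.

Read a staircase path from its lower right end to its upper left end. Assign an operator to each edge:

| Edge direction | Crossed by a line | Not crossed |
|---|---|---|
| along $w$ | $\delta U$ | $1+\delta D$ |
| along $u$ | $\delta D$ | $1+\delta U$ |

Give a configuration the normalized weight $\langle0|\prod(\text{operators})|\omega\rangle$, with $\omega=\psi$ in (b) and $|\omega\rangle=|0\rangle$ in (c). In (a), use the scalars $U=D=1$, which satisfy the first relation of Eq. (S.2).

Advancing across a cell replaces a $u$ edge followed by a $w$ edge by a $w$ edge followed by a $u$ edge. For a single outgoing line the two products agree exactly. For two outgoing lines or none, Eq. (S.2) gives

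$$
\delta^2UD=\tfrac{\delta^2}2DU+\tfrac{\delta^2}2(1+\delta U)(1+\delta D)+O(\delta^3),
$$

$$
(1+\delta D)(1+\delta U)=\tfrac{\delta^2}2DU+\big(1-\tfrac{\delta^2}2\big)(1+\delta U)(1+\delta D)+O(\delta^3).
$$

The right-hand sides are the weights produced by Lemma 1.

At the diagonal, U lines leave and no D line enters. This preserves the weights because $\langle0|D=0$. At the far side of the strip, D lines leave and no U line enters, and we use $U|0\rangle=0$.

All matrix entries are nonnegative, $|0\rangle\le\psi$, and $(U+D)\psi=2\psi$. Each cell therefore contributes $O(\delta^3)$ in total variation, and the total error is $O(\delta)$. The weights are preserved as $\delta\to0$.

In (a) they describe unit-rate Poisson lines. Counting along the left and top edges gives $2\ell$. In (b) they describe the chain $m$, with up jumps visible on $w$ edges and down jumps on $u$ edges. In (c), $h(\ell,\ell)$ counts the U lines reaching the diagonal. Their density there is $\langle0|Ue^{y(U+D)}|0\rangle/Z=Z'/Z$. ∎

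The operator $U+D$ is the recurrence matrix of the continuous $q$-Hermite polynomials with base $1/2$. Its spectral measure at $|0\rangle$, in the variable $2\cos\vartheta$ with $0\le\vartheta\le\pi$, is proportional to $\prod_{k\ge0}|1-2^{-k}e^{2i\vartheta}|^2d\vartheta$ [15]. This density lies between two constant multiples of $\sin^2\vartheta$. Hence, for $y\ge1$,

$$
2-\frac{Z'(y)}{Z(y)}\le C\,\frac{\int(2-2\cos\vartheta)\,e^{2y\cos\vartheta}\sin^2\vartheta\,d\vartheta}{\int e^{2y\cos\vartheta}\sin^2\vartheta\,d\vartheta}\le\frac Cy. \tag{S.4}
$$

### C. Two comparisons

Let $g(\ell)$ be the mean of $\nu$ for a square of side $\ell$ without sources, and put $\Delta(\ell)=2\ell-g(\ell)$. Equation (S.1) and Lemma 2(a) give $\Delta\ge0$. The next argument follows the use of sources in Ref. [16].

**Lemma 3.** For $1\le r<\ell$ and $\ell'=\sqrt{\ell(\ell-r)}$,

$$
\max\{\Delta(\ell),\Delta(\ell')\}\ge c_0\sqrt r-r^2/\ell .
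$$

*Proof.* Work in the setting of Lemma 2(a). Let $N$ be the number of left sources below height $r$. These sources are unrelated to the points of $[0,\ell]\times[r,\ell]$, and the union of the two sets is convex. Rescaling the axes shows that this rectangle has mean kernel dimension $g(\ell')$.

Apply Eq. (S.1) both to this union and to the square without sources. Jensen's inequality, conditional on $N$, gives

$$
2\ell\ge\mathbb E\max\{g(\ell),\,N+g(\ell')\}.
$$

The maximum in the lemma is therefore at least $\mathbb E\,(N-2\ell+2\ell')_+$. Now $2(\ell-\ell')=r+(\ell-\ell')^2/\ell\le r+r^2/\ell$. Since $N$ is Poisson with mean $r\ge1$, we have $\mathbb E(N-r)_+\ge c_0\sqrt r$. ∎

The second comparison places additional noise at the cut.

**Lemma 4.** Add noise intervals $[0,w]$, with $w$ a Poisson process of rate $\eta\le1$. The resulting value $K^\eta(a,b)$ satisfies $\mathbb EK^\eta(a,b)\le C/\eta$ for all $a,b,\lambda$.

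*Proof.* Deleting the bulk noise rows enlarges the kernel, and hence its restriction to the intervals containing $0$. So does adding minimal points as sources.

Let $F_-$ consist of the measurements inside $[-a,b]$ with $u<0$, together with the sources of Lemma 2(b) on $u=-a$. Let $F_+$ consist of the measurements inside $[0,b]$, together with independent sources on $w=b$. For the latter we use the mirror image of Lemma 2(b) under $(u,w)\mapsto(-w,-u)$.

The measurement rows now read

$$
\Omega_{--}\phi_-=0,\qquad \Omega_{+-}\phi_-+\Omega_{++}\phi_+=0 .
$$

The second equation is solvable exactly when $\xi^{\mathsf T}\Omega_{+-}\phi_-=0$ for every $\xi$ in the left kernel of $\Omega_{++}$.

Choose a basis $e_k$ of $\ker\Omega_{--}$ whose supports have distinct largest $w$ coordinates $a_k$. Choose a basis $\xi_n$ of the left kernel whose supports have distinct smallest $w$ coordinates $b_n$. Then

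$$
\#\{a_k\le r\}=\nu(F_-\cap\{w\le r\}),\qquad \#\{b_n>r\}=\nu(F_+\cap\{w>r\}).
$$

By Lemma 2(b), $\mathcal A(r)=\#\{0<a_k\le r\}$ counts the up jumps of $m$ for $r<b$. Similarly, $\mathcal B(r)=\#\{b_n\le r\}$ counts the down jumps of an independent copy. Let $\mathcal X(r)$ count the added noise.

Condition on the points, $\Omega_{--}$ and $\Omega_{++}$. The entry $\xi_n^{\mathsf T}\Omega_{+-}e_k$ vanishes if $a_k<b_n$. Otherwise it is the bit joining the two extreme points, plus bits with $w_j\ge b_n$ and $w_i\le a_k$. This dependence is triangular, so these entries are independent fair bits. An added noise interval $[0,w]$ gives another such row, with $w$ in place of $b_n$.

Basis vectors with $a_k<0$ are unconstrained and vanish on the intervals containing $0$. Number the others in increasing order of $a_k$. There are $2^{k-1}$ combinations with highest index $k$, and each is a solution with probability $2^{-\mathcal B(a_k)-\mathcal X(a_k)}$. The conditional mean of $2^{K^\eta}$ is therefore at most

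$$
1+\sum_k2^{k-1-\mathcal B(a_k)-\mathcal X(a_k)}\le1+2^{\Sigma}\sum_{k\ge1}2^{-\eta k/4},
$$

where

$$
\Sigma=\sup_{r\ge0}\big[(1+\eta/4)\mathcal A(r)-\mathcal B(r)-\mathcal X(r)\big]\ge0 .
$$

Thus $\mathbb EK^\eta\le\mathbb E\Sigma+\log_2(C/\eta)$.

The numbers of up and down jumps equal $(J\pm m)/2$, where $J$ is Poisson of rate $2$. By Eq. (S.3), the bracket is $-3\eta r/4$ plus a remainder whose supremum norm $Y(R)$ on $[0,R]$ obeys $\mathbb EY(R)^4\le CR^2$. Split the range of $r$ at $R_n=2^n\eta^{-2}$ and use $(Y-z)_+\le Y^4/z^3$. This gives

$$
\mathbb E\Sigma\le\mathbb EY(R_0)+C\sum_{n\ge0}\frac{R_{n+1}^2}{(\eta R_n)^3}\le\frac C\eta .\qquad ∎
$$

## S.II. The Effect of Bulk Noise

### A. Stabilizer density

Noise only removes solutions, and the triangle $0<u<w<\ell$ is convex in the square. Hence $f(\ell)\le g(\ell)\le2\ell$, and $\rho\le2$.

Vectors supported on intervals shorter than $y$ are constrained only by such intervals. Each source and each noise row changes the dimension by at most one. Lemma 2(c) therefore gives

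$$
f(\ell)\ge\ell Z'(y)/Z(y)-\lambda y\ell/2-O(1)
$$

at fixed $y$. Together with Eq. (S.4), this proves Eq. (4).

### B. Upper bound

Let $\pi(u,w)$ be the probability that the row of a new noise interval $[u,w]\subset[0,\ell]$ does not vanish on $V[0,\ell]$.

Call an existing noise row *pivotal* if it is not in the span of all other rows. Pivotal rows are linearly independent modulo the remaining rows. Their number is thus at most the total dimension removed by noise. The Mecke formula for Poisson processes gives

$$
\frac\lambda2\iint_{0<u<w<\ell}\pi(u,w)\,du\,dw\le2\ell-f(\ell). \tag{S.5}
$$

Now put the cut at $x$ and add the noise of Lemma 4 there. This lowers $K$ by at most the number of added rows that do not vanish on $V[0,\ell]$. Therefore

$$
\mathbb EK(x,\ell-x)\le\frac C\eta+\eta\int_x^\ell\pi(x,w)\,dw .
$$

Average over $x\in[0,\ell]$, insert Eq. (S.5), and let $\ell\to\infty$. By monotonicity of $K(a,b)$, we obtain Eq. (5).

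### C. Lower bound

Since $f(a+b)-f(a)-f(b)\le\mathbb EK_\lambda$, we have $f(n\ell)\le nf(\ell)+n\,\mathbb EK_\lambda$. Letting $n\to\infty$ gives

$$
\mathbb EK_\lambda\ge\rho\ell-f(\ell)\ge\Delta(\ell)-(2-\rho)\ell .
$$

Apply this at both lengths of Lemma 3 to obtain Eq. (6).

### D. Sum rule

Reveal the intervals inside $[0,\ell]$ in order of decreasing length. When $[u,w]$ appears, shrink every earlier interval by $(w-u)/2$ at each end. The earlier intervals then form a copy of the model, and the new row is uniform on those containing the midpoint of $[u,w]$.

The row therefore vanishes on the current kernel with probability $P=\mathbb E\,2^{-K(u,\ell-w)}$. A measurement raises the dimension with probability $P$, and a noise event lowers it with probability $1-P$. Thus

$$
f(\ell)=\frac12\iint_{\substack{a,b>0\\ a+b<\ell}}\big[(1+\lambda)\,\mathbb E\,2^{-K(a,b)}-\lambda\big]\,da\,db .
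$$

Divide by $\ell^2$ and let $\ell\to\infty$. The left side tends to zero, which proves part 3.

## S.III. From the Circuit to the Matrix Model

In this section $p$ is small and $q/p$ stays in a compact subset of $(0,\infty)$. Constants may depend on that set, but not on $p$ or $T$. Dephasing followed by measurement is just a measurement, so the probability of a noise event is $q'=q(1-p)$.

### A. Pauli histories

Ignore phases, and let $G$ be the stabilizer group. Dephasing keeps the elements of $G$ that commute with the local $Z$. A measurement does the same and then adjoins $Z$. If $G_X$ is the subgroup supported in $X$, then $S_X=|X|-\dim G_X$ [17]. Hence

$$
I_{AB}=\dim G-\dim G_A-\dim G_B .
$$

A *segment* is a piece of one qubit's wire between consecutive operations. A *history* assigns a Pauli operator to each segment. It starts as the identity, is conjugated by the gates, and commutes with $Z$ at every event. At a measurement it may be multiplied by $Z$, in which case it *uses* that measurement. By induction, $G$ consists of the final operators of histories.

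Equivalently, let $P_i$ be the $Z$ of event $i$, evolved by the gates alone. Then $G$ consists of the operators $\prod_i P_i^{\phi_i}$ with $\phi$ solving Eq. (3). Here $\Omega_{ji}$ is the commutation bit of $P_i$ and $P_j$ when $i$ is earlier than $j$, and zero otherwise.

The *support* of a history is its set of nonidentity segments. Two segments are adjacent if they meet at an operation. Each connected component of a history is again a history. We call a connected history *live* if it reaches the final time. Live histories generate $G$.

At fixed $T$, event-free stretches wider than the light cone split the histories into finite groups. The infinite-chain limit of $I_{AB}$ therefore exists.

### B. A bounded region

We need the following form of operator spreading [18].

**Lemma 5.** Evolve a Pauli operator by $n$ steps of gates, and let $n\to\infty$.

(a) If it starts on the single site $x$, its ends lie at $x\pm vn+o(n)$ in probability.

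(b) If it is nonidentity at $x$, it becomes uniformly distributed on any fixed-size window within $(v-\epsilon)n$ of $x$, for each $\epsilon>0$. The convergence is uniform in the initial operator and the window position.

*Proof.* Independently open the left, right or both outputs of each gate, with probabilities $1/5,1/5,3/5$. The support is distributed as the set reached by open paths. Given the support, its letters are independent and uniform.

The leftmost and rightmost open paths from $x$ are random walks with drifts $\mp3/5$ per layer. This proves (a).

Any open path ending between these two shares a gate with one of them. The support between them is therefore the same for all initial operators that are nonidentity at $x$. Compare with a uniformly random operator. It is stationary, and with probability tending to one it has a nonidentity site within $\epsilon n/2$ of $x$. This proves (b). ∎

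Let $I^{(R)}$ be the mutual information of the group generated by histories that use only measurements with $|x|,s\le R/\sqrt p$. Let $K^{(R)}$ be its analogue in the matrix model. Then $K^{(R)}\uparrow K_\lambda$ as $R\to\infty$.

**Lemma 6.** For fixed $R$, $I^{(R)}\to K^{(R)}$ in distribution as $p\to0$.

*Proof.* Only events in a bounded rescaled region matter, and these converge to the stated Poisson processes. Fix their rescaled positions, which are almost surely generic.

By Lemma 5(a), with probability tending to one, $\Omega_{ji}=0$ unless $i\prec j$. The ends of the $P_i$ are also distinct and lie near their predicted positions, so they cannot cancel. It follows that $\phi\mapsto\prod_iP_i^{\phi_i}$ is injective. Its value is supported in $A$ or $B$ exactly when all the intervals used lie on that side.

It remains to show that the bits $\Omega_{ji}$ with $i\prec j$ become independent and fair. Equivalently, we need

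$$
\mathbb E(-1)^{\sum_{i\prec j}\zeta_{ji}\Omega_{ji}}\to0
$$

for every nonzero binary array $\zeta$. Let $j$ be the latest event with a nonzero row of $\zeta$. Put $O=\prod_kP_k^{\zeta_{jk}}$, and let $i$ be its latest factor.

With probability tending to one, $O$ is nonidentity within $O(p^{-1/4})$ sites of event $i$ at the time of that event. Indeed, the earlier factors can cancel the new $Z$ only if their product was nonidentity nearby about $p^{-1/4}$ steps before. In that case Lemma 5(b) gives at least two nearby nonidentity sites with probability tending to one.

Choose a rescaled time before $j$ but after all earlier events. By Lemma 5(b), $O$ is then nonidentity near the straight line from $i$ to $j$, with probability tending to one. Condition on all gates up to that time, which fixes the other rows in the sum. A further application of Lemma 5(b) makes the letter of $O$ at $j$ asymptotically uniform. The conditional mean of the sign tends to zero. ∎

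### C. Deep histories

We now show that the distant past is irrelevant, uniformly in $T$.

Given $z=(x,s)$, delete all events outside the past light cone of the final segment at site $x$. Let $E_z$ be the event that the remaining circuit has a live history with two properties:

- It changes from the identity to $Z$ at $z$.
- Every measurement $(x',s')$ that it uses obeys $s'\le s+|x'-x|/4$.

The light cone gives $|x'-x|\le2s'$, so these measurements have $s'\le2s$ and $|x'-x|\le4s$. Thus $E_z$ depends only on operations within $9s$ sites of $x$.

**Lemma 7.** There is $R_0$ such that

$$
\mathbb P(E_z)\le Cp\,e^{-s\sqrt p}\qquad\text{for } s\ge R_0/\sqrt p .
$$

The bound also holds conditional on the absence of measurements from any given set.

*Proof.* We bound the expected number of such histories. Set $x=0$ and delete the events deeper than $2s$.

*Step 1: spins.* Write $1$ for a nonidentity segment and $0$ for an identity segment. The expected number of histories with a given support is a product of local weights. A gate sends $00$ to $00$. It sends any other input to $01,10,11$ with weights $1/5,1/5,3/5$. A site operation has weights

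$$
0\to0:\ 1,\qquad 0\to1:\ p,\qquad 1\to0:\ \tfrac p3,\qquad 1\to1:\ 1-\tfrac23(p+q').
$$

Introduce spins $\circ$ and $\bullet$, standing for the distributions $(1,0)$ and $(\frac14,\frac34)$ on $\{0,1\}$. Gates preserve $\circ\circ$ and $\bullet\bullet$, and send a mixed pair to $\frac15\,{\circ\circ}+\frac45\,{\bullet\bullet}$. A site operation sends $\bullet$ to $\alpha\,{\bullet}+\beta\,{\circ}$, where

$$
\alpha=1-\tfrac p3-\tfrac{2q'}3,\qquad\beta=\tfrac p3+\tfrac{q'}6,\qquad\alpha+\beta=1-\tfrac{q'}2. \tag{S.6}
$$

It sends $\circ$ to a measure bounded by $\circ+\frac{4p}3\bullet$. Denote these spin weights by $W$. Where events are suppressed, use the corresponding local values of $p$ and $q'$.

Attach spins to a given support by the intertwining construction [19], as follows. Let $\Lambda(\tau,S)$ be the probability of supports $S$ given spins $\tau$ on a time slice. Moving forward in time, choose the output spins $\tau'$ with probability proportional to $W(\tau,\tau')\Lambda(\tau',S')$. At a site operation with input $\circ$, instead output $\bullet$ exactly when the support becomes $1$.

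By induction, the joint weight of a spin history and the current support is at most $W\Lambda$. The support lies in the $\bullet$ region, and every $\bullet$ traces back to a measurement that the history uses. The $\bullet$ region is therefore connected. The second property in $E_z$ also forces site $0$ to be $\circ$ at all times before $z$. It suffices to sum $W$ over such spin configurations.

*Step 2: contours.* A wall between unequal spins moves one site whenever a gate straddles it. Let $\sigma_e=+1$ if a flip $e$ turns $\circ$ into $\bullet$, and $\sigma_e=-1$ otherwise. A step has weight $\frac25\,2^{\sigma_e}$.

A flip at a site operation *creates* two walls, with weight $4p/3$ or $\beta$. Adjacent walls on the same bond annihilate in pairs, with a fixed convention when three meet. The walls form contours made of arcs between creations and annihilations, with $O(1)$ local choices at each turning point. The weight $W$ is the product of the contour weights, times $\alpha$ for each site operation that keeps a $\bullet$.

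Connectedness leaves a single outer contour $\Gamma$. It passes through $z$ and has both ends at the final time. All other contours are holes, and the first creation on a hole is of type $\bullet\to\circ$. Counting enclosed final segments gives

$$
\sum_{e\in\Gamma}\sigma_e\le17s,\qquad\sum_{e\in\text{hole}}\sigma_e\le0. \tag{S.7}
$$

Multiplying the weight of a hole by $2^{-\sum\sigma_e}\ge1$ makes each of the two possible steps weigh $2/5$. Arc weights therefore decay exponentially in their length, and holes with $n$ creations and a given first creation have total weight at most $\beta(Cp)^{n-1}C$.

A hole with one creation consists of two random walks stopped on meeting or at the final time. Such holes have total weight at most $\beta$. Consequently, even with an extra factor $e^{O(\sqrt p)}$ per flip, all holes with a given first creation have total weight at most

$$
\beta\,\big(1+O(\sqrt p)\big). \tag{S.8}
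$$

*Step 3: the field.* Let $M$ be a constant chosen below. On $\lceil4M\sqrt p/q\rceil$ consecutive depths in $[s/3,s/2]$, set

$$
\chi(x',s')=\tfrac q4\min\{1,(2-4|x'|/s)_+\},
$$

and set $\chi=0$ elsewhere. For large $R_0$ this band fits, and $\chi$ is supported inside the light cone.

For a flip $e$, let $\kappa(e)$ be the sum of $\chi$ over operations on the same site at or after $e$. Then $0\le\kappa\le M\sqrt p+q$, and $\kappa$ changes by at most $q$ between neighboring sites. Moreover, $\kappa\ge M\sqrt p$ for $|x'|\le s/4$ and depth greater than $s/2$.

Telescoping along each wire gives

$$
\sum_{\text{site operations with output }\bullet}\chi=\sum_e\sigma_e\kappa(e).
$$

Without changing $W$, we may thus multiply each such operation by $e^\chi$ and each flip by $e^{-\sigma_e\kappa(e)}$.

Fix $\Gamma$ and scan the site operations in time order, revealing each hole in full at its first creation. The input spin is always known from the contours already revealed. At an undecided operation with input $\bullet$, either nothing flips or a new hole starts. By Eqs. (S.6) and (S.8), the total weight of these choices is at most

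$$
\alpha e^\chi+\beta\big(1+O(\sqrt p)\big)\le1-\tfrac{q'}2+\tfrac q4+O(p^{3/2})\le1 .
$$

Outside the cone it is exactly $1$. The sum over all holes, including the factors $\alpha e^\chi$, is therefore at most $1$.

*Step 4: the outer contour.* Put $\kappa_0=M_0\sqrt p$. By Eq. (S.7), we may replace $\kappa$ by $\tilde\kappa=\kappa_0+\kappa$ on $\Gamma$ at the cost of a factor $e^{17s\kappa_0}$. Traced forward or backward in time, a step then has total weight at most

$$
\tfrac45e^{-\tilde\kappa}+\tfrac15e^{\tilde\kappa+q}\le e^{-\tilde\kappa/2}.
$$

The first $\lfloor s/10\rfloor$ flips from $z$ along either half of $\Gamma$ lie where $\kappa\ge M\sqrt p$. Extract a factor $e^{-M\sqrt p/2}$ from each of them on one half. Every step still has total weight at most $e^{-\kappa_0/2}$, and every creation has weight $O(p)$.

Summing an arc over its length gives at most $C/\kappa_0$. The last arc on each half has its length fixed by the final time and contributes $O(1)$. Each creation other than $z$ comes with two summed arcs. Hence

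$$
\mathbb P(E_z)\le Cp\,e^{(17M_0-M/20)s\sqrt p}\Big[\sum_{n\ge0}(C/M_0^2)^n\Big]^2 .
$$

The constant inside the bracket does not depend on $M_0$ or $M$ once $p$ is small. Choose $M_0$ so that the series converges, and then take $M=20(17M_0+1)$.

Conditioning on absent measurements only sets the local value of $p$ to zero. All the estimates remain valid. ∎

### D. Removing the cutoff

Suppose a live history uses a measurement in the region

$$
s\ge R/\sqrt p+|x-x_0|/4 .
$$

Among its measurements choose $z=(x,s)$ maximizing $s-|x-x_0|/4$. The history is the identity just before $z$. Otherwise it would use a measurement in the past light cone of $z$, where this quantity is larger. The triangle inequality gives the second property in $E_z$.

Delete the events outside the past light cone of the final segment at $x$. The history is unchanged inside that cone. Its component through $z$ still reaches the final time, because gates never turn a nonidentity operator into the identity. Thus $E_z$ occurs.

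By Lemma 7, for $R\ge R_0$,

$$
\mathbb P\big(E_z\text{ occurs for some }z\text{ in this region}\big)\le C(1+R)e^{-R}. \tag{S.9}
$$

Call $x_0$ a *seam* if no live history touches that site. Fix $R_1\ge R_0$ so that Eq. (S.9) is at most $1/2$. The site $x_0$ is a seam if both of the following hold:

- No $E_z$ occurs in the region of Eq. (S.9) with $R=R_1$.
- There is no measurement with $s\le2R_1/\sqrt p$ and $|x-x_0|\le4R_1/\sqrt p$.

Indeed, a history touching $x_0$ must use a measurement with $|x-x_0|\le2s$, and the two conditions exclude this. The second has probability bounded below. Given the second, the first has probability at least $1/2$, by the conditional part of Lemma 7.

For large $R$, test $\lfloor\sqrt R\rfloor$ sites spaced by $\lfloor\sqrt{R/p}\rfloor$ on each side of the cut. If we retain only the $E_z$ with $s\le\sqrt{R/p}/30$, the tests involve disjoint sets of operations and are independent. The omitted $E_z$ have total probability at most $Ce^{-c\sqrt R}$.

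With probability at least $1-Ce^{-c\sqrt R}$, there are therefore seams on both sides within $R/\sqrt p$ of the cut. By Eq. (S.9) with $R/2$, we may also assume that live histories between them use no measurement deeper than $R/\sqrt p$.

On this event, $G$ is a direct sum of three groups with disjoint supports, and only the middle one contributes to $I_{AB}$. The group defining $I^{(R)}$ splits in the same way and has the same middle part. Hence, uniformly in $T$ and small $p$,

$$
\mathbb P\big(I_{AB}\ne I^{(R)}\big)\le Ce^{-c\sqrt R}.
$$

Lemma 6 and $K^{(R)}\uparrow K_\lambda$ now give convergence in distribution.

Finally, $I^{(R)}$ is at most the number of measurements in its box, a binomial variable with mean at most $3R^2$. Thus $\mathbb P(I_{AB}>6R^2)\le Ce^{-c\sqrt R}$ uniformly, and all moments converge. This proves part 1 and completes the proof of the theorem. ∎
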